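\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}

\title{The norm of the uncentered maximal function near $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge2$, we determine the $p$-th power of the norm of the uncentered Hardy--Littlewood maximal function on $L^p(\R^n)$, up to an error that vanishes as $p\to1$. For $n\ge3$ and $p$ near $1$, the norm is strictly larger than the eigenvalue of $|x|^{-n/p}$, which gives the norm on the line. We also prove Wiener's $L\log L$ inequality with the critical coefficient, an estimate that is false on the line, and we show that the norms on $L^p$ and on weak $L^p$ differ for $p$ near $1$.
\end{abstract}

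\maketitle

Let
\[
\M f(x)=\sup_{B\ni x}\frac1{|B|}\int_B|f(y)|\,dy
\]
be the uncentered maximal function over closed Euclidean balls in $\R^n$, and let $N_p$ be its operator norm on $L^p(\R^n)$. The function $|x|^{-n/p}$ is an eigenfunction of $\M$. We call its eigenvalue $\Lambda_p$; truncation shows that $\Lambda_p\le N_p$. Grafakos and Montgomery-Smith \cite{GM} proved that, when $n=1$, both numbers equal the positive root of
\begin{equation}\label{GM}
(p-1)x^p-px^{p-1}-1=0.
\end{equation}
Here we find the behavior of $N_p$ as $p\to1$ in every higher dimension, and we show that the identity $N_p=\Lambda_p$ fails in every dimension $n\ge3$.

Write $v=|B(0,1)|$. By a test function we mean a bounded nonnegative function with compact support. If such an $f$ has integral $m$ and is supported in $B(0,d)$, then
\begin{equation}\label{tail}
\frac{2^nm}{v(|x|+d)^n}\le \M f(x)\le\frac{2^nm}{v(|x|-d)^n}\qquad(|x|>d).
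\end{equation}
So for $m=1$ we may define
\[
J(f)=\lim_{R\to\infty}\Big(\int_{B(0,R)}\M f\,dx-2^n\log\frac{vR^n}{2^n}\Big)-2^n\int f\log f\,dx.
\]
Let $\kappa_n$ be the supremum of $J(f)$ over all test functions of integral $1$.

\begin{theorem}
Let $n\ge2$.

\textup{(i)} The number $\kappa_n$ is finite, and
\begin{equation}\label{main}
N_p^p=\frac{2^n}{p-1}+\kappa_n+o(1)\qquad\text{as }p\to1.
\end{equation}

\textup{(ii)} There is $C=C(n)$ such that, for all $1<p<\infty$ and all $f\ge0$ in $L^p(\R^n)$,
\begin{equation}\label{stab}
\|\M f\|_p^p+2^{n-1}(n-2)\int f^p\log\frac{\M f}{f}\,dx\le\Big(\frac{2^n}{p-1}+C\Big)\|f\|_p^p.
\end{equation}

\textup{(iii)} As $p\to1$,
\[
N_p^p-\Lambda_p^p=2^{n-1}(n-2)\log\frac1{p-1}+O(1).
\]
In particular, for each $n\ge3$ there is $p_n>1$ such that $N_p>\Lambda_p$ for $1<p<p_n$.
\end{theorem}

The hypothesis $n\ge2$ is needed in (i), since on the line \eqref{GM} gives $N_p^p=\frac2{p-1}+\log\frac1{p-1}+O(1)$.

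From now on $n\ge2$. The letters $c,C$ denote positive constants that depend only on $n$, and $\sigma$ is normalized surface measure on $S^{n-1}$. We put $q=p-1$ and $p'=p/q$. We shall use the classical bound $\la|\{\M f>\la\}|\le3^n\|f\|_1$ and its consequence $N_p^p\le C/q$ for $1<p\le2$. We shall also use Urysohn's inequality \cite[Chapter 7]{S}: if $K$ is compact and $h(\theta)=\max_{x\in K}x\cdot\theta$, then $|K|\le v(\int h\,d\sigma)^n$.

\bigskip

We begin with a single level set. Fix a test function $f$, put $d\mu=f\,dx$, and call a ball $B$ \emph{admissible} if $\mu(B)\ge|B|$. The union $E$ of the admissible balls is bounded, and $\{\M f>1\}\subset E\subset\{\M f\ge1\}$. As in Vitali's covering argument, we give priority to large balls. For $x\in E$, let $B_x$ be an admissible ball of largest radius containing $x$, and let $r(x)$ be that radius. Such choices are made measurably, by breaking ties lexicographically. For $y\in E$ set
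\[
X_y=\{x\in E:y\in B_x\},\qquad g(y)=2^{-n}\int_{X_y}\frac{dx}{|B_x|}.
\]
Note that $r(x)\le r(y)$ for $x\in X_y$. Integrating $1\le\mu(B_x)/|B_x|$ over $E$ gives
\begin{equation}\label{fub}
2^{-n}|E|\le\int_Eg\,d\mu.
\end{equation}
The first lemma describes the points at which $g$ is nearly as large as it can be.

\begin{lemma}\label{L1}
We have $g\le1$. For every $0<\eta<1$ there is $\ve(\eta)>0$, depending only on $\eta$ and $n$, such that the following hold whenever $g(y)>1-\ve(\eta)$.

\textup{(a)} The admissible balls containing $y$ cover $B(y,(2-\eta)r(y))$.

\textup{(b)} Every admissible ball that meets $B(y,(2-\eta)r(y))$ has radius at most $r(y)$.

\textup{(c)} If also $g(y')>1-\ve(\eta)$, and $B(y',(2-\eta)r(y'))$ meets $B(y,(2-\eta)r(y))$, then $|y-y'|\le\eta\min(r(y),r(y'))$.
\end{lemma}

\noindent
To see this, let $\rho(\theta)$ be the largest $t\ge0$ such that some admissible ball contains both $y$ and $y+t\theta$. Then $\rho\le2r(y)$. By convexity, $2r(y+t\theta)\ge\rho(\theta)$ for $0\le t\le\rho(\theta)$. In polar coordinates,
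\begin{equation}\label{ray}
g(y)=\int_{S^{n-1}}\int_0^{\rho(\theta)}\chi_{X_y}(y+t\theta)\,\frac{nt^{n-1}}{(2r(y+t\theta))^n}\,dt\,d\sigma(\theta).
\end{equation}
The inner integral $I(\theta)$ is at most $1$, so $g\le1$.

For the other assertions, take a sequence of functions $f$ and points $y$ with $g(y)\to1$. It suffices to show that each assertion eventually holds along a subsequence. We suppress the index and normalize so that $y=0$ and $r(0)=1$.

Suppose that some admissible balls containing $0$ converge to $B(z,1)$, and write $z=|z|e$ with $|e|=1$. Eventually these balls contain all the segments $[0,\theta/2]$ with $\theta\cdot e\ge1/2$. On these segments $r\ge1-o(1)$. Considering the range $t\le\rho(\theta)/4$ in \eqref{ray}, we find
\[
1-I(\theta)\ge4^{-n}\big(1-(\rho(\theta)/2)^n\big)-o(1)\qquad(\theta\cdot e\ge1/2).
\]
Hence $\rho\to2$ in measure on this cap. For any $e'$ in the cap we can therefore find $\theta\to e'$ with $\rho(\theta)\to2$. The corresponding admissible balls contain $0$ and $\rho(\theta)\theta$ and have radius at most $1$, so they converge to $B(e',1)$.

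We start with a convergent subsequence of the balls $B_0$ and repeat this step. Since $n\ge2$, finitely many of the resulting caps cover the sphere, and $\rho\to2$ in measure on $S^{n-1}$. The convergence is in fact uniform. Indeed, every $\theta$ is within $o(1)$ of a direction in which $\rho=2-o(1)$, and the ball for that direction contains $0$ and is within $o(1)$ of $B(\theta,1)$. This proves (a). It also shows that $r\ge1-o(1)$ on $B(0,2-\eta/2)$.

By \eqref{ray}, $|X_0|\ge v(\inf\rho)^ng(0)$. Since $X_0\subset B(0,2)$, we get
\begin{equation}\label{full}
|B(0,2)\setminus X_0|\to0.
\end{equation}
An admissible ball of radius greater than $1$ is disjoint from $X_0$. If it met $B(0,2-\eta)$, it would contain a ball of radius $\eta/2$ inside $B(0,2)$, contrary to \eqref{full}. This proves (b).

In (c) we have $g(y')\to1$ as well, and we may assume that $r'=r(y')\le1$. The set $B(y',2r')\cap B(0,2-\eta/2)$ contains a ball of radius $\eta r'/2$. By the analogue of \eqref{full} for $y'$, it contains a point $x\in X_{y'}$. So $r'\ge r(x)\ge1-o(1)$. Pass to a subsequence with $y'\to y_*$; then $|y_*|<4$. The spheres of radius $2$ about $0$ and $y_*$ have a common point $x_*$. By \eqref{full}, $x_*$ is a limit of points $x\in X_0\cap X_{y'}$. The balls $B_x$ contain $0$, $y'$ and $x$, and have radius at most $1$. In the limit, $[0,x_*]$ and $[y_*,x_*]$ are diameters of the same ball. Thus $y_*=0$, which proves (c).

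\bigskip

Now let $0<\eta<1/8$ and $\ve=\min(\ve(\eta),\ve(1/2))$. Among the points where $g>1-\ve$, choose a maximal family $o_1,o_2,\dots$ for which the balls $B(o_j,(2-\eta)r_j)$ are disjoint, where $r_j=r(o_j)$. Put $Q_j=B(o_j,\eta r_j)$. By Lemma \ref{L1}(c),
\begin{equation}\label{unsat}
g\le1-\ve\quad\text{on }E\setminus\textstyle\bigcup_jQ_j.
\end{equation}
By the maximality of $r_j$ and continuity,
\begin{equation}\label{mass}
\mu(B)\le|B|\quad\text{for every ball $B\ni o_j$ of radius at least $r_j$.}
\end{equation}
In particular $\mu(Q_j)\le vr_j^n$. Call $j$ \emph{heavy} if $\mu(Q_j)\ge(1-\eta)vr_j^n$, and \emph{light} otherwise. Say that an admissible ball is \emph{attached} to $j$ if it meets $Q_j$ and has radius at least $r_j/2$.

\begin{lemma}\label{L2}
\textup{(a)} An admissible ball that meets $Q_k$ is disjoint from $B(o_j,r_j)$ for all $j\ne k$.

\textup{(b)} For each $y$, there are at most $C$ indices $j$ such that $y$ lies in a ball attached to $j$.

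\textup{(c)} Let $U$ be obtained from $E$ by removing all the $Q_j$, and also $B(o_j,r_j)$ for every heavy $j$. Then
\[
\sum_{k\ \mathrm{light}}\mu(Q_k)\le C\eta^{-1}\mu(U).
\]
\end{lemma}

\noindent
A ball violating (a) would have radius at most $\min(r_j,r_k)$, by Lemma \ref{L1}(b). Then
\[
|o_j-o_k|\le r_j+2\min(r_j,r_k)+\eta r_k<(2-\eta)(r_j+r_k),
\]
which contradicts the choice of the $o_j$.

For (b), let $y\in B_j$, where $B_j$ is attached to $j$ and has center $z_j$. Since $|y-o_j|\le3r_j$, disjointness shows that at most $C$ of these $r_j$ lie in any one dyadic interval. If $r_k<r_j/2$, then $z_k\notin B_j$ by Lemma \ref{L1}(b), because $|z_k-o_k|\le(1+\eta)r_k$. So $|z_j-z_k|$ exceeds both $|z_j-y|$ and $|z_k-y|$, and the angle between $z_j-y$ and $z_k-y$ exceeds $\pi/3$. Hence at most $C$ dyadic intervals occur.

Finally, if $k$ is light, then $B_{o_k}$ is attached to $k$ and $\mu(B_{o_k}\setminus Q_k)\ge\eta vr_k^n\ge\eta\mu(Q_k)$. By (a), $B_{o_k}\setminus Q_k\subset U$. Summing and using (b), we obtain (c).

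\bigskip

We also need an estimate for overlapping slabs. It is a multilinear form of the familiar counting argument of C\'ordoba \cite{C}.

\begin{lemma}\label{L3}
Let $S_\theta$, $\theta\in S^{n-1}$, be a measurable family of slabs, with $S_\theta$ perpendicular to $\theta$ and of width $\omega(\theta)$. Put $P(y)=\sigma\{\theta:y\in S_\theta\}$. Then
\[
\int_{\R^n}P^{2n-1}\,dy\le C\Big(\int\omega\,d\sigma\Big)^n.
\]
\end{lemma}

\noindent
For a unit vector $e$ and a set $\Theta\subset S^{n-1}$ we have $\int_\Theta|\theta\cdot e|\,d\sigma\ge c\,\sigma(\Theta)^2$. Also, $|\det(\theta_1,\dots,\theta_n)|$ is the product over $i\ge2$ of the distance from $\theta_i$ to the span of its predecessors. Integrating in $\theta_n,\dots,\theta_1$ in turn, we get
\[
\int_{\Theta^n}|\det(\theta_1,\dots,\theta_n)|\,d\sigma^n\ge c\,\sigma(\Theta)^{2n-1}.
\]
Take $\Theta=\{\theta:y\in S_\theta\}$ and integrate in $y$. The lemma follows, since $|\det(\theta_1,\dots,\theta_n)|\,|\bigcap_iS_{\theta_i}|=\prod_i\omega(\theta_i)$ for linearly independent $\theta_i$.

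\bigskip

We come to the principal lemma. It takes the place of the weak type estimate in Lemma 2 of \cite{GM}.

\begin{lemma}\label{L4}
There is $A=A(n)$ with the following property. If $f$ is a test function, $\la>0$ and $E_\la=\{\M f>\la\}$, then
\begin{equation}\label{weak}
\la|E_\la|\le2^{n-1}\int_{E_\la}f\,dx+2^{n-1}\int_{E_\la}f\min\Big(1,\frac{Af}{\la^{1/n}(\M f)^{1-1/n}}\Big)dx.
\end{equation}
\end{lemma}

\noindent
Put $w=(\M f)^{1-1/n}$ and $\psi=\frac12(1-Af/w)_+$. We shall prove that
\begin{equation}\label{goal}
2^{-n}|E|\le\int_E(1-\psi)\,d\mu.
\end{equation}
Applying this to $f/\la'$ and letting $\la'\downarrow\la$ gives \eqref{weak}. The idea is that a heavy $Q_j$ acts like a point mass, so that the balls reaching farthest from it in opposite directions overlap only in thin slabs.

Fix $a=a(n)\in(0,1/8)$ with $(1+3a)^n-1+a\le4^{-n}$, and take $\eta<a$ small. In this proof $o(1)$ denotes a quantity that tends to $0$ with $\eta$, uniformly in everything but $n$. The index $j$ now runs over heavy indices only. Let
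\[
Z_j=B(o_j,ar_j),\qquad Z_j^*=B(o_j,2ar_j),
\]
and let $E_j$ be the union of the admissible balls that meet $Q_j$. By Lemma \ref{L1},
\[
B(o_j,(2-\eta)r_j)\subset E_j\subset B(o_j,(2+\eta)r_j).
\]

If an admissible ball $B$ meets $Z_j^*$, then the concentric ball of radius $(1+3a)r_j$ contains $B\cup Q_j$. So \eqref{mass} and the choice of $a$ give
\begin{equation}\label{out}
\mu(B\setminus Q_j)\le4^{-n}vr_j^n.
\end{equation}
Thus $B$ either meets $Q_j$ or has radius at most $r_j/4$. In both cases we conclude:
\begin{equation}\label{inside}
\text{every admissible ball that meets $Z_j^*$ is contained in $E_j$.}
\end{equation}

Fix $j$. For each $\theta$, choose an admissible ball $B_\theta$ meeting $Q_j$ on which the maximum $h(\theta)=\max_{x\in E_j}(x-o_j)\cdot\theta$ is attained. Its radius $s(\theta)$ lies in $[(1-\eta)r_j,r_j]$, and its center is $o_j+r_j(\theta+o(1))$. For small $\eta$, \eqref{out} shows that $\mu(B_\theta\cap Q_j)>\frac12\mu(Q_j)$. Hence $B_\theta\cap B_{-\theta}$ is nonempty. It lies in the slab
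\[
S_\theta=\{y:\ h(\theta)-2s(\theta)\le(y-o_j)\cdot\theta\le2s(-\theta)-h(-\theta)\}.
\]
Let $\omega_j\ge0$ be the average width of these slabs, and let $\bar s=\int s\,d\sigma$. Then $\int h\,d\sigma=2\bar s-\omega_j/2$. By the inequalities of Urysohn and Jensen,
\[
2^{-n}|E_j|\le v(\bar s-\omega_j/4)^n\le\int|B_\theta|\,d\sigma-c_1r_j^{n-1}\omega_j\le\int g_j\,d\mu-c_1r_j^{n-1}\omega_j,
\]
where $c_1=c_1(n)>0$ and $g_j(y)=\sigma\{\theta:y\in B_\theta\}$.

Define $g_0$ like $g$, but with $X_y\setminus\bigcup E_j$ in place of $X_y$. Put $G=g_0+\sum_jg_j$. Treating $E\setminus\bigcup E_j$ as in \eqref{fub}, we obtain
\begin{equation}\label{G}
2^{-n}|E|\le\int_EG\,d\mu-c_1\sum_jr_j^{n-1}\omega_j.
\end{equation}

We first estimate the integral over $Z_j$. There $G=g_j$, by \eqref{inside} and Lemma \ref{L2}(a). Pairing $\theta$ with $-\theta$ gives $g_j\le(1+P)/2$, with $P$ as in Lemma \ref{L3}. By considering separately the cases $Af/w\ge P$ and $Af/w<P$, we see that
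\[
fP\le f\min(1,Af/w)+P^2w/A.
\]
The admissible balls that meet $Z_j$ lie in $B(o_j,3r_j)$, whose $\mu$-measure is at most $Cr_j^n$ by \eqref{mass}. So $|Z_j\cap\{\M f>t\}|\le Cr_j^n/t$ for all $t>0$. It follows that $\int_Hw\le Cr_j^{n-1}|H|^{1/n}$ for every measurable $H\subset Z_j$ (Kolmogorov's inequality). Lemma \ref{L3} gives $|\{P>t\}|\le C\omega_j^nt^{1-2n}$. Therefore
\[
\int_{Z_j}P^2w\,dy=\int_0^12t\int_{Z_j\cap\{P>t\}}w\,dy\,dt\le Cr_j^{n-1}\omega_j\int_0^1t^{1/n-1}\,dt.
\]
For $A$ large, this yields
\begin{equation}\label{core}
\int_{Z_j}G\,d\mu-c_1r_j^{n-1}\omega_j\le\int_{Z_j}(1-\psi)\,d\mu.
\end{equation}

It remains to treat $\Omega=E\setminus\bigcup Z_j$. We claim that there is $c_0=c_0(n)\in(0,\frac12)$ such that, for small $\eta$ and all $y\in\Omega$,
\begin{equation}\label{claim}
\sum_jg_j(y)\le\tfrac12-c_0,\qquad\text{and}\qquad G(y)\le1-c_0\ \text{ if }\ \sum_jg_j(y)>0.
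\end{equation}
Put $d_j=|y-o_j|/r_j>a$ and $\varphi(d)=\sigma\{\theta:\theta\cdot e_1\ge d/2\}$. The position of the balls $B_\theta$ gives $g_j(y)\le\varphi(d_j)+o(1)$. At most one index has $d_j\le2-\eta$. By Lemma \ref{L2}(b), the others contribute $o(1)$ in total. Since $\varphi(a)<1/2$, the first part of \eqref{claim} follows.

For the second part, suppose first that $d=d_j\le2-\eta$ for some $j$. Then $\rho\le2r_j$ in \eqref{ray}, by Lemma \ref{L1}(b). The ray from $y$ in direction $\theta$ meets $B(o_j,(2-\eta)r_j)$ in an initial segment, of length $\ell(\theta)$ say, and this segment does not contribute to $g_0(y)$. So
\[
g_0(y)\le\int\big(1-(\ell/2r_j)^n\big)_+\,d\sigma\le1-\Phi(d)+o(1),\qquad\Phi(d)=\frac{|B(0,2)\cap B(de_1,2)|}{|B(0,2)|}.
\]
The sector $\{x\in B(0,2):x\cdot e_1\ge d|x|/2\}$ has relative volume $\varphi(d)$. On it we have $|x-de_1|^2\le|x|^2-d^2|x|+d^2\le4$, and the last inequality is strict when $|x|=1$. So the sector lies in $B(de_1,2)$ and misses an open part of $B(0,2)\cap B(de_1,2)$. The continuous function $\Phi-\varphi$ is therefore positive on $[a,2]$, and $G(y)\le1-c+o(1)$.

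Suppose instead that every $d_j$ exceeds $2-\eta$, and that $g_j(y)>0$ for some $j$. Then $r(y)\ge(1-\eta)r_j$ and $2-\eta<d_j\le2+\eta$. Lemma \ref{L1}(c), with $1/2$ in place of $\eta$, shows that $g(y)\le1-\ve(1/2)$. Hence $G(y)\le1-\ve(1/2)+o(1)$. This proves \eqref{claim}, and we now fix $\eta=\eta(n)$.

Where $\sum_jg_j=0$ we have $G\le g$. So \eqref{claim} and \eqref{unsat} show that $G\le1$ on $\Omega$, and that $G\le1-c$ at the points of $\Omega$ outside the light $Q_k$. Since $U\subset\Omega$, Lemma \ref{L2}(c) gives $\int_\Omega(1-G)\,d\mu\ge c\mu(\Omega)$.

Let $F=\{g_0>0\}$. On $\Omega\setminus F$ we have $1-G-\psi\ge c_0\ge c_0(1-G)$, by \eqref{claim}. On $F$ we use $f\psi\le w/A$. Thus
\begin{equation}\label{rest}
\int_\Omega(1-G-\psi)\,d\mu\ge c\mu(\Omega)-\frac1A\int_Fw\,dy.
\end{equation}
By \eqref{inside}, each $y\in F$ lies in an admissible ball that misses all the $Z_j^*$. In particular $\M(f\chi_\Omega)(y)\ge1$. Any admissible ball containing $y$ either lies in $\Omega$ or meets some $Z_j$. In the latter case it has radius at least $ar_j/2$ and lies in $B(o_j,3r_j)$, so the average of $f$ over it is at most $(6/a)^n$. Hence $\M f\le C\M(f\chi_\Omega)$ on $F$, and the classical weak type bound gives
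\[
\int_Fw\,dy\le C\int_{\{\M(f\chi_\Omega)\ge1\}}\M(f\chi_\Omega)^{1-1/n}\,dy\le C\mu(\Omega).
\]
For $A$ large, the right side of \eqref{rest} is therefore nonnegative. Together with \eqref{G} and \eqref{core}, this proves \eqref{goal} and Lemma \ref{L4}.

\bigskip

We can now prove part (ii) of the Theorem. For $p\ge2$ it follows from $(\M f)^p\le(\M(f^{p/2}))^2$ and $\log u\le u^p$. Let $1<p\le2$. By Fatou's lemma we may assume that $f$ is a test function with $\|f\|_p=1$. Put $X=\|\M f\|_p^p\le C/q$, and let $u=\M f/f$ on $\{f>0\}$, so that $u\ge1$ a.e. By H\"older's inequality,
\begin{equation}\label{holder}
\int f^pu^q\,dx\le X^{q/p}\le C.
\end{equation}
The minimum in \eqref{weak} equals $\min(1,A(\la_1/\la)^{1/n})$, where $\la_1=fu^{1-n}$. As in \cite{GM}, we multiply by $p\la^{p-2}$ and integrate in $\la$. Splitting the second integral at $\la_1$, and using $p/q=1+1/q$ and \eqref{holder}, we get
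\begin{align*}
X&\le2^{n-1}p\int f^p\Big(\frac{u^q+u^{(1-n)q}}q+nAu^q\Big)dx\\
&\le\frac{2^{n-1}}q\int f^p\big(u^q+u^{(1-n)q}\big)\,dx+C.
\end{align*}
Taylor's formula and the bound $(\log u)^2\le u$ give
\[
u^q+u^{(1-n)q}\le2-(n-2)q\log u+n^2q^2u^p.
\]
The last term contributes at most $CqX\le C$, and \eqref{stab} follows.

Next we divide \eqref{weak} by $\la$ and integrate over $\la>1$. Since $\la_1\le f^2/\M f$, this gives
\[
\int(\M f-1)_+\,dx\le2^{n-1}\int_{\{\M f>1\}}f\Big(\log\M f+\log^+\frac{f^2}{\M f}+nA\Big)dx.
\]
The two logarithms add up to $2\log f+\log^+(\M f/f^2)$. Moreover $f\log^+(\M f/f^2)\le(\M f)^{1/2}$, and the integral of $(\M f)^{1/2}$ over $\{\M f>1\}$ is at most $C\|f\|_1$. So every test function satisfies
\begin{equation}\label{wiener}
\int(\M f-1)_+\,dx\le2^n\int f\log^+f\,dx+C\int f\,dx.
\end{equation}

\bigskip

We turn to part (i). Let $f$ be a test function of integral $1$, and put $b(x)=\min(1,2^n/(v|x|^n))$. Then $\int b^p=2^n+2^n/q$, and $\int_{B(0,R)}b=2^n+2^n\log(vR^n/2^n)$ for large $R$. By \eqref{tail} and dominated convergence, $\int((\M f)^p-b^p)\to\int(\M f-b)$ as $p\to1$. Also $\|f\|_p^p=1+q\int f\log f+o(q)$. Consequently
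\[
J(f)=\lim_{p\to1}\Big(\frac{\|\M f\|_p^p}{\|f\|_p^p}-\frac{2^n}q\Big).
\]
In view of (ii), this shows that
\begin{equation}\label{liminf}
\kappa_n\le\liminf_{p\to1}\Big(N_p^p-\frac{2^n}q\Big)\le\limsup_{p\to1}\Big(N_p^p-\frac{2^n}q\Big)\le C.
\end{equation}

For the reverse inequality we return to Lemma \ref{L2}, now with an arbitrary test function $f$ and an arbitrarily small $\eta$. Constants $C_\eta$ may depend on $\eta$. For heavy $j$ put $f_j=f\chi_{Q_j}$ and $m_j=\mu(Q_j)$, and let $f_0=f\chi_E-\sum f_j$. By Lemma \ref{L2}(c), \eqref{unsat} and \eqref{fub},
\begin{equation}\label{rem}
\int f_0\,dx\le C_\eta\int_E(1-g)\,d\mu\le C_\eta\big(\mu(E)-2^{-n}|E|\big).
\end{equation}
An admissible ball that meets $Q_j$ lies in $D_j=B(o_j,(2+\eta)r_j)$. Hence
\[
\M f\le\M f_0+\sum_j\chi_{D_j}\M f_j\qquad\text{on }E.
\]

By \eqref{tail}, for large $R$,
\[
\int_{B(o_j,R)\setminus D_j}\M f_j\,dx\ge2^nm_j\Big(\log\frac{vR^n}{|D_j|}-C\eta\Big).
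\]
We apply $J\le\kappa_n$ to $f_j(o_j+\cdot)/m_j$ and use $|D_j|\le(1+C\eta)2^nm_j$. The result is
\[
\int_{D_j}\M f_j\,dx\le2^n\int f_j\log f_j\,dx+(\kappa_n+C\eta)m_j.
\]
Next we apply \eqref{wiener} to $f_0/\eta$ and use $t\log^+(t/\eta)\le t\log(t/\eta)+\eta$ on $E$. This gives
\[
\int_E\M f_0\,dx\le2^n\int f_0\log f_0\,dx+C\eta|E|+C_\eta\int f_0\,dx.
\]
Add these estimates, and use \eqref{rem} and $|E|\le2^n\mu(E)$. With $K=\kappa_n+C\eta$, we obtain
\[
\int_E\M f\,dx\le\int_Ef\,(2^n\log f+K)\,dx+C_\eta\big(\mu(E)-2^{-n}|E|\big).
\]

Now replace $f$ by $f/\la$. For all but countably many $\la$, the set $E$ then agrees with $E_\la$ up to a null set, so
\[
\int_{E_\la}\M f\,dx\le\int_{E_\la}f\Big(2^n\log\frac f\la+K\Big)dx+C_\eta\Big(\int_{E_\la}f\,dx-2^{-n}\la|E_\la|\Big).
\]
Let $\|f\|_p=1$, multiply by $q\la^{q-1}$, and integrate. With $X$ and $u$ as before,
\[
X\le\int f^pu^q\Big(\frac{2^n}q-2^n\log u+K\Big)dx+C_\eta\Big(X^{q/p}-\frac{qX}{2^np}\Big).
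\]
The maximum of $u^q(2^n/q-2^n\log u+K)$ over $u>0$ is $(2^n/q)\exp(2^{-n}qK)$. Letting $X$ approach $N_p^p$, we find
\[
N_p^p\le\frac{2^n}q\exp(2^{-n}qK)+C_\eta\Big(N_p^q-\frac{qN_p^p}{2^np}\Big).
\]
By \eqref{liminf}, the last parenthesis tends to $0$ as $p\to1$. So $\limsup(N_p^p-2^n/q)\le\kappa_n+C\eta$. Letting $\eta\to0$ proves \eqref{main}.

\bigskip

For part (iii) we compute $\Lambda_p$, which is the maximal function of $|x|^{-n/p}$ at $e_1$. The average of a radially decreasing function over $B(z,r)$ does not increase with $|z|$. So it suffices to consider the balls with diameter $[-\gamma e_1,e_1]$, where $-1<\gamma\le1$. Put $\delta=1/p'$ and $\beta=n\delta$.

For $\gamma\ge0$, let $T(\theta)$ be the radial function of such a ball with respect to the origin. The average of $|x|^{-n/p}$ over the ball is
\[
2^np'(1+\gamma)^{-n}\int T^\beta\,d\sigma.
\]
Since $T\le1$ and $T(\theta)T(-\theta)=\gamma$, we have
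\[
\gamma^{\beta/2}\le\int T^\beta\,d\sigma\le\frac{1+\gamma^\beta}2.
\]
For a lower bound take $\gamma=\delta/2$. For an upper bound, note that when $\delta$ is small the maximum of $(1+\gamma)^{-n}(1+\gamma^\beta)$ on $[0,1]$ is attained at an interior point, where
\[
\frac\gamma{1+\gamma}=\frac{\delta\gamma^\beta}{1+\gamma^\beta}.
\]
There $\gamma^{1-\beta}\ge\delta/2$, so $\gamma^\beta\to1$ and $\gamma=(1+o(1))\delta/2$.

For $\gamma<0$ the ball lies inside the one with $\gamma=0$, and the average is at most $\min(|\gamma|^{-n},2^{n-1}p'(1+\gamma)^{-n})$. This is less than $\frac34\,2^np'$ when $p$ is near $1$. Altogether,
\[
\Lambda_p=2^np'\Big(1+\frac{n\delta}2\Big(\log\frac\delta2-1\Big)+o(\delta)\Big).
\]
Multiplying by $\Lambda_p^q=1+q\log(2^n/q)+o(q)$, we arrive at
\begin{equation}\label{eigen}
\Lambda_p^p=\frac{2^n}q-2^{n-1}(n-2)\log\frac1q+2^{n-1}(2-n+n\log2)+o(1).
\end{equation}
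Part (iii) follows from \eqref{main} and \eqref{eigen}, and the Theorem is proved.

\bigskip

We end with some consequences and comments. Testing \eqref{stab} on truncations of $|x|^{-n/p}$ and using \eqref{eigen}, one sees that the coefficient $2^{n-1}(n-2)$ cannot be increased. Inequality \eqref{stab} also explains part (iii). If $n\ge3$, $\|f\|_p=1$ and $\|\M f\|_p^p\ge N_p^p-1$, then $\int f^p\log(\M f/f)\le C$, uniformly in $p$. So for $p$ near $1$ a nearly extremal function is far from satisfying $\M f=N_pf$, the relation that leads to the example in \cite{GM}.

Estimate \eqref{wiener} is an endpoint form of Wiener's inequality \cite{W}.

\begin{corollary}
There is a constant $C$ such that
\[
\int_{\R^n}(\M f-1)_+\,dx\le L\int_{\R^n}f\log^+f\,dx+C\int_{\R^n}f\,dx\qquad\text{for all }f\ge0
\]
if $n\ge2$ and $L=2^n$. There is no such constant if $n\ge2$ and $L<2^n$, or if $n=1$ and $L=2$.
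\end{corollary}

\noindent
The first statement follows from \eqref{wiener} by monotone convergence. Conversely, suppose that the inequality holds. Apply it to $\la^{-1}f\chi_{E_\la}$, whose maximal function equals $\la^{-1}\M f$ on $E_\la$, and integrate against $\la^q\,d\la$. By \eqref{holder}, this gives $N_p^p\le L/q+O(1)$ as $p\to1$. In the two excluded cases, that contradicts \eqref{main} and \eqref{GM} respectively.

\medskip

Let $W_p$ be the norm of $\M$ on weak $L^p$, with $\|f\|_{p,\infty}^p=\sup_\la\la^p|\{|f|>\la\}|$. On the line, Lemma 2 of \cite{GM} and the power function give $W_p=N_p=\Lambda_p$; see also \cite{GK} and \cite{CLM}. This coincidence already fails in the plane.

\begin{corollary}
For $n\ge2$, as $p\to1$,
\[
W_p^p=\frac{2^n}{p-1}+2^{n-1}\log\frac1{p-1}+O(1).
\]
In particular, $W_p>N_p\ge\Lambda_p$ for $p$ near $1$.
\end{corollary}

\noindent
For the upper bound, it suffices by scaling and monotone convergence to estimate $V=|\{\M f>1\}|$ for a test function with $\|f\|_{p,\infty}\le1$. The decreasing rearrangement of $f$ is at most $s^{-1/p}$, and the minimum in \eqref{weak} is at most $\min(1,Af^{1/n})$. So for $p\le1+1/(2n)$,
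\[
V\le2^{n-1}p'V^{1/p'}+2^{n-1}p'+C.
\]
This gives first $V\le Cp'$, and then $V\le2^np'+2^{n-1}\log p'+C$.

For the lower bound, let $p\le2$, $k\ge0$, and
\[
m_k=\int_{2^{-k-1}}^{2^{-k}}s^{-1/p}\,ds,\qquad w_k=m_k/p',\qquad t_k=\max(w_k,2^{-k-1}).
\]
Then $\sum w_k=1$. Writing $s=v|x|^n$, define
\[
f_k(x)=\begin{cases}(s+2^{-k-1})^{-1/p},&s\le2^{-k-1},\\(s/w_k)^{-1/p},&t_k<s<m_k,\\0,&\text{otherwise.}\end{cases}
\]
A sum $f$ of widely separated translates of the $f_k$ satisfies $\|f\|_{p,\infty}\le1$.

Let $vR_k^n=m_k$ and $vd_k^n=2^{-k-1}$, so that $d_k/R_k\le2^{-k/(2n)}$. A ball of radius at least $R_k$ that contains $B(0,d_k)$ covers a fraction at least $\frac12-Ct/R_k$ of the sphere $|x|=t$, for $t\le R_k$. Since $(s/w_k)^{-1/p}\ge w_k/s$ for $s\ge w_k$, the integral of $f_k$ over this ball is at least $m_k+b_k$, where
\[
b_k=w_k\big(\tfrac12\log(m_k/t_k)-C\big)_+\le m_k\le1.
\]
Hence $\M f_k\ge1$ on $B(0,2R-d_k)$, where $vR^n=m_k+b_k$. Summing the volumes, we get
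\[
|\{\M f\ge1\}|\ge2^np'+2^n\sum_kb_k-C.
\]
Finally, $t_k=w_k$ for $k\ge C\log p'$, and the remaining $w_k$ add up to at most $C(\log p')/p'$. So $\sum b_k\ge\frac12\log p'-C$, which proves the corollary.

\medskip

These results may be compared with those for the centered maximal function. Madrid \cite{M} showed that its norm on the line is $p/(p-1)$, which exceeds the eigenvalue of the power function. Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel \cite{CHMNW} showed that its norm is larger than $p/(p-1)$ for $n\ge2$ and tends to $p/(p-1)$ as $n\to\infty$.

For the uncentered function with $n\ge2$, we have not found the exact value of $N_p$ at a fixed $p$, nor a closed form for $\kappa_n$. In the plane, \eqref{main} and \eqref{eigen} give $\kappa_2\ge4\log2$. We do not know whether equality holds, or whether $N_p=\Lambda_p$ when $n=2$.

\end{document}
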